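\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Ultra-analytic smoothing for the Boltzmann equation]
{The limit of the ultra-analytic regularizing effect for the
non-cutoff inhomogeneous Boltzmann equation with Maxwellian molecules}
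\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatially inhomogeneous Boltzmann equation for Maxwellian
molecules near equilibrium, with an angular singularity of order
$1/2<s<1$. Chen, Li and Xu proved that the solutions become analytic, and
asked whether they become ultra-analytic of index $1/(2s)$, like those of the
homogeneous equation. The answer is no: there are arbitrarily small data
whose solutions have a finite radius of analyticity in the space variable.
In the velocity variable, however, every small solution becomes
ultra-analytic of index $2/(2s+1)$. The proofs use Bobylev's formula,
exponential weights adapted to it, and a trace formula.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

This paper concerns the Cauchy problem for the Boltzmann equation with
Maxwellian molecules on the torus $\TT^3=(\RR/2\pi\ZZ)^3$,
\begin{equation}\label{1.1}
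\left\{
\begin{array}{ll}
\partial_tF+v\cdot\nabla_xF=Q(F,F), & x\in\TT^3,\ v\in\RR^3,\ t>0,\\
F|_{t=0}=F_0. &
\end{array}
\right.
\end{equation}
The collision operator is
\[
Q(f,g)=\int_{\RR^3}\int_{\Sph}b(\cos\theta)
\big\{f(v_*')g(v')-f(v_*)g(v)\big\}\,d\sigma\,dv_*,
\]
where $\cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Throughout, the cross-section is supported in $0<\theta\le\pi/2$ and has a
strong singularity:
\begin{equation}\label{1.2}
C^{-1}\theta^{-1-2s}\le\sin\theta\,b(\cos\theta)\le C\theta^{-1-2s},
\qquad \tfrac12<s<1 .
\end{equation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\sqrt\mu\,f$. Then
\eqref{1.1} becomes
\begin{equation}\label{1.3}
\partial_tf+v\cdot\nabla_xf+\cL f=\Gamma(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
with $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and
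$\cL f=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu)$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product
of $L^2(\RR^3_v)$. The space $\cW$ consists of the functions
$f=\sum_{k\in\ZZ^3}e^{ik\cdot x}f_k(v)$ with
$\|f\|_{\cW}=\sum_k\|f_k\|<\infty$. We also set
\[
\cN=-\Delta_v+\frac{|v|^2}4-\frac32,\qquad
\Lambda=(1+\cN-\Delta_{\Sph})^{s/2},
\]
where $\Delta_{\Sph}$ acts on the direction of $v$. A real function
$f_0\in\cW$ is called \emph{admissible} if
\[
\mu+\sqrt\mu f_0\ge0,\qquad
\iint(1,v,|v|^2)\sqrt\mu f_0\,dv\,dx=0,\qquad
\|f_0\|_{\cW}\le\varepsilon_0,
\]
where $\varepsilon_0>0$ is a small constant depending only on $b$. Duan,
Liu, Sakamoto and Strain \cite{DLSS} proved that for such data \eqref{1.3}
has a unique global solution, and that
\begin{equation}\label{1.4}
\sum_{k\in\ZZ^3}\Big\{\sup_{t\ge0}\|f_k(t)\|
+\Big(\int_0^\infty\|\Lambda f_k(t)\|^2dt\Big)^{1/2}\Big\}
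\le C\|f_0\|_{\cW}.
\end{equation}
(For Maxwellian molecules, the square of their dissipation norm and
$\|\Lambda f\|^2$ are both equivalent to $(\cL f,f)+\|f\|^2$.)

For $\alpha>0$, the Gevrey class $G^\alpha(\TT^3\times\RR^3)$ is the set of
all $f$ such that $e^{c(|D_x|+|D_v|)^{1/\alpha}}f\in L^2_{x,v}$ for some
$c>0$. Its elements are analytic if $\alpha=1$, and are called
ultra-analytic if $\alpha<1$. We say that $f$ is \emph{entire in $x$} if
$e^{R|D_x|}f\in L^2_{x,v}$ for every $R>0$. Ultra-analytic functions are
entire in $x$.

Chen, Li and Xu \cite[Theorem 1.1]{CLX} proved that the above solutions
satisfy
\begin{equation}\label{1.5}
f(t)\in G^1(\TT^3\times\RR^3)\qquad\text{for all }t>0 .
\end{equation}
Two simpler equations do better. The solutions of the fractional Kolmogorov
equation $\partial_tf+v\cdot\nabla_xf+(-\Delta_v)^sf=0$ belong to
$G^{1/(2s)}$. So do the spatially homogeneous solutions of \eqref{1.1} with
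enough moments, by Barbaroux, Hundertmark, Ried and Vugalter \cite{BHRV}.
For this reason the same ultra-analytic smoothing effect is expected for
\eqref{1.3} in \cite[Section 1.3 (iii)]{CLX}, where it is left as an open
problem. Our first result shows that it does not hold, for any cross-section
and any index below one.

\begin{theorem}\label{theo1}
Assume \eqref{1.2}. There exist $g\in\cW$, analytic in $x$, and
$\varepsilon_*>0$ such that $\varepsilon g$ is admissible for
$0<\varepsilon\le\varepsilon_*$, and such that the solution $f^\varepsilon$
of \eqref{1.3} with datum $\varepsilon g$ has the following property. For
every $t>0$ and almost every $\varepsilon\in(0,\varepsilon_*)$, the function
$f^\varepsilon(t)$ is not entire in $x$. In particular,
\[
f^\varepsilon(t)\notin G^\alpha(\TT^3\times\RR^3)
\qquad\text{for all }\alpha<1 .
\]
\end{theorem}

Thus the index in \eqref{1.5} is optimal. It can nevertheless be improved in
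the velocity variable.

\begin{theorem}\label{theo2}
Assume \eqref{1.2}, and let $f$ be the solution of \eqref{1.3} with an
admissible datum. For every $t>0$ there exists $c>0$ such that
\[
\exp\Big(c|D_x|+c\,\cN^{\frac{2s+1}4}\Big)f(t)\in L^2_{x,v}.
\]
In particular, there is $C>0$ such that for all multi-indices
$\beta,\gamma$,
\begin{equation}\label{1.6}
\|\partial_x^\beta\partial_v^\gamma f(t)\|_{L^2_{x,v}}
\le C^{|\beta|+|\gamma|+1}\,\beta!\,(\gamma!)^{\frac2{2s+1}} .
\end{equation}
\end{theorem}

\begin{remark}
We have $\frac1{2s}<\frac2{2s+1}<1$. By Theorem \ref{theo1}, the power of
$\beta!$ in \eqref{1.6} cannot be lowered. We do not prove that the power of
$\gamma!$ is optimal.
\end{remark}

Theorem \ref{theo1} is stated for $f=\mu^{-1/2}(F-\mu)$, as is the problem in
\cite{CLX}. One could suspect the growing weight $\mu^{-1/2}$ of causing the
failure. We exclude this when the cross-section satisfies in addition
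\begin{equation}\label{1.7}
\sin\theta\,b(\cos\theta)=K\theta^{-1-2s}\big(1+O(\theta^2)\big),\qquad K>0,
\end{equation}
which holds for the usual model $b=c\sin^{-2-2s}(\theta/2)$.

\begin{theorem}\label{theo3}
Assume \eqref{1.2} and \eqref{1.7}. Then the function $g$ of Theorem
\ref{theo1} can be chosen smooth, with $|g|\le C\sqrt\mu$, and such that for
every $t>0$ and almost every $\varepsilon\in(0,\varepsilon_*)$ the density
$F^\varepsilon(t)=\mu+\sqrt\mu f^\varepsilon(t)$ itself is not entire in $x$.
\end{theorem}

Our starting point is the method of Lekrine and Xu \cite{LX} for Kac's
equation, which extends the linear analysis of \cite{MUXY}. They estimate the
solution against an exponential type mollifier $G_\delta$, and control the
nonlinear term by the inequality
$G_\delta(\xi)\le3G_\delta(\xi\cos\theta)G_\delta(\xi\sin\theta)$, which
matches the splitting of frequencies in Bobylev's formula. For \eqref{1.3} a
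weight must have this property and must also almost commute with the
transport. The exponential of the \emph{maximum} of a spatial weight and a
velocity weight does both, and gives Theorem \ref{theo2}. As in the
homogeneous theory of Glangetas, Li and Xu \cite{GLX}, the velocity weight is
a function of the harmonic oscillator.

The obstruction in $x$ is already linear. In the Kolmogorov equation, the
transport drives the velocity frequency to infinity, where it is strongly
damped. Collisions can instead rotate this frequency against the transport
and keep it near a circle, so that the mode $e^{ik\cdot x}$ decays at the
rate $|k|$ rather than $|k|^{2s}$. We prove this by computing a trace, a
classical way of showing that resonances exist (see \cite{SZ}). Under
\eqref{1.7} we follow the trapped mode directly, with the weight
$e^{w\xi_1}$, which is exactly multiplicative in Bobylev's formula.

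Gevrey smoothing of index $1+\frac1{2s}$ for the solutions of \cite{DLSS} was
obtained earlier in \cite{DLL}, and their radius of analyticity is studied in
\cite{LLW}. Morimoto and Xu \cite{MX} proved ultra-analytic smoothing for the
homogeneous Landau equation and for the Fokker--Planck equation, and analytic
smoothing for a linear model of the inhomogeneous Landau equation. The
sharpness discussion in \cite{CLX} is restricted to toy models. To our
knowledge, neither an obstruction to the smoothing effect nor any
ultra-analytic regularity was known for \eqref{1.1} itself in the
inhomogeneous case.

\section{Fourier analysis of Boltzmann's operators}\label{section2}

We first diagonalize the linear operators. Put $a_j=v_j/2+\partial_{v_j}$, so
that $v_j=a_j+a_j^*$ and $\cN=\sum_ja_j^*a_j$. Let $\cE_N$ be the eigenspace
of $\cN$ for the eigenvalue $N$; its dimension is $O(1+N^2)$. Let $\cE_{N,l}$
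be the subspace of $\cE_N$ where $-\Delta_{\Sph}=l(l+1)$. On this subspace
\[
\Lambda^2=\lambda_{N,l}^s,\qquad \lambda_{N,l}=1+N+l(l+1).
\]
With $\hat f(\xi)=\int e^{-iv\cdot\xi}f\,dv$, Bobylev's formula \cite{Bob} is
\begin{equation}\label{2.1}
\widehat{Q(f,g)}(\xi)=\int_{\Sph}b(\cos\theta)
\big\{\hat f(\xi^-)\hat g(\xi^+)-\hat f(0)\hat g(\xi)\big\}\,d\sigma,\qquad
\xi^\pm=\frac{\xi\pm|\xi|\sigma}2,
\end{equation}
where $\theta$ is now the angle between $\xi$ and $\sigma$. Singular
integrals in $\sigma$ are computed by integrating first over the azimuth. We
split $\cL=\cL_1+\cL_2$, with $\cL_1f=-\Gamma(\sqrt\mu,f)$ and
$\cL_2f=-\Gamma(f,\sqrt\mu)$, and recall that $\cL\ge0$. The following facts
are known, see \cite{Bob,LMPX}.

\begin{proposition}\label{prop2.1}
On $\cE_{N,l}$ we have, with $P_l$ the Legendre polynomial,
\begin{equation}\label{2.2}
\cL_1=\int_{\Sph}b\,\Big\{1-\cos^N\frac\theta2\,
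P_l\Big(\cos\frac\theta2\Big)\Big\}\,d\sigma .
\end{equation}
The operator $\cL_2$ is of trace class, and both $1+\cL_1$ and $1+\cL$ lie
between two positive multiples of $\Lambda^2$.
\end{proposition}

\begin{proof}
If $f\in\cE_{N,l}$, then $\widehat{\sqrt\mu f}=e^{-|\xi|^2/2}|\xi|^N
Y(\xi/|\xi|)$ with $Y$ a spherical harmonic of degree $l$. Formula
\eqref{2.1} and the Funk--Hecke formula give \eqref{2.2}. They also show that
$\cL_2=0$ on $\cE_0$, and that for $N\ge1$
\[
\cL_2=-\int_{\Sph}b\,\sin^N\frac\theta2\,P_l\Big(\sin\frac\theta2\Big)d\sigma
=O(2^{-N/2})\qquad\text{on }\cE_{N,l}.
\]
Hence $\cL_2$ is of trace class. The bracket in \eqref{2.2} is nonnegative
and at most $C\min(1,\lambda_{N,l}\theta^2)$. It is at least
$c(\lambda_{N,l}-1)\theta^2$ when $\lambda_{N,l}\theta^2\le c$. Now use
\eqref{1.2}.
\end{proof}

Next we estimate the nonlinear term with weights. We need a bound which
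survives multiplication by an arbitrary bounded function of the two Hermite
degrees, so we work on the tensor product.

\begin{proposition}\label{prop2.2}
Let $G_0,G_1,G_2$ be positive functions on $\mathbb N$ such that
$G_0(N_1+N_2)\le G_1(N_1)G_2(N_2)$. Then, with $G_j=G_j(\cN)$ and $C$
depending only on $b$,
\[
\|\Lambda^{-1}G_0\Gamma(f,g)\|\le
C\big(\|\Lambda G_1f\|\,\|G_2g\|+\|G_1f\|\,\|\Lambda G_2g\|\big).
\]
\end{proposition}

\begin{proof}
By density we may take finite sums of Hermite functions. For functions of
$(v_*,v)$ put
\[
\cK\Phi=\int_{\Sph}b\,\{\Phi(v_*,v)-\Phi(v_*',v')\}\,d\sigma .
\]
Since $\mu(v_*)\mu(v)=\mu(v_*')\mu(v')$, the weak formulation of $Q$ reads
\begin{equation}\label{2.3}
\big(\Gamma(f,g),h\big)=-\big(f\otimes g,\cK(\sqrt\mu\otimes h)\big)_{L^2(\RR^6)}.
\end{equation}
The operator $\cK$ acts only on the direction of $v-v_*$. On spherical
harmonics of degree $j$ in this direction it equals
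$\int b\,(1-P_j(\cos\theta))\,d\sigma\le C(j(j+1))^s$. So $\cK$ is a function
of $\Omega^2=\sum_i\Omega_i^2$, and $0\le\cK\le C(-\Omega^2)^s$, where
\[
2\Omega=(v-v_*)\wedge(\nabla_v-\nabla_{v_*})
=v\wedge\nabla_v+v_*\wedge\nabla_{v_*}-a^*\wedge\tilde a-\tilde a^*\wedge a .
\]
Here $\tilde a$ is the analogue of $a$ in the variable $v_*$. Each of the four
terms changes $N$, $l$ and the degree $N_*$ in $v_*$ by at most one. On
$\cE_{N_*}\otimes\cE_{N,l}$ with $N_*\le1$, each has norm at most
$C\lambda_{N,l}^{1/2}$. For $h\in\cE_{N,l}$ we therefore have
$\|\Omega^2(\sqrt\mu\otimes h)\|\le C\lambda_{N,l}\|h\|$, and by
interpolation
\begin{equation}\label{2.4}
\|\cK(\sqrt\mu\otimes h)\|_{L^2(\RR^6)}\le C\lambda_{N,l}^s\|h\| .
\end{equation}

Let $M=\Lambda\otimes1+1\otimes\Lambda$. Both $\cK$ and $M$ commute with
$\cN_2=\cN\otimes1+1\otimes\cN$ and with simultaneous rotations of $v_*$ and
$v$. This has two consequences. First, $h\mapsto M^{-1}\cK(\sqrt\mu\otimes h)$
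sends distinct spaces $\cE_{N,l}$ into orthogonal subspaces. Second, for
$h\in\cE_{N,l}$, the function $\cK(\sqrt\mu\otimes h)$ has components in
$\cE_{N_1,l_1}\otimes\cE_{N_2,l_2}$ only when $N_1+N_2=N$ and $l_1+l_2\ge l$.
On these components $\lambda_{N,l}\le2(\lambda_{N_1,l_1}+\lambda_{N_2,l_2})$,
so $M\ge c\lambda_{N,l}^{s/2}$. With \eqref{2.4} we obtain
$\|M^{-1}\cK(\sqrt\mu\otimes h)\|\le C\|\Lambda h\|$ for all $h$. Finally
\eqref{2.3} gives
\begin{align*}
\big|\big(G_0\Gamma(f,g),h\big)\big|
&=\big|\big(G_0(\cN_2)(f\otimes g),\cK(\sqrt\mu\otimes h)\big)\big|\\
&\le C\|MG_0(\cN_2)(f\otimes g)\|\,\|\Lambda h\|
\le C\|M(G_1f\otimes G_2g)\|\,\|\Lambda h\| ,
\end{align*}
which is the assertion.
\end{proof}

We now introduce the mollifier. Put $\vartheta=(2s+1)/4$, and note that
\begin{equation}\label{2.5}
\vartheta\le s<1,\qquad 2\vartheta-\tfrac12=s .
\end{equation}
Let $0<c_1\le1$, to be fixed below, and let $\rho,\kappa\ge0$ satisfy
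\begin{equation}\label{2.6}
\kappa\le c_1,\qquad \kappa^2\le c_1\rho .
\end{equation}
For $0\le t\le1$, $k\in\ZZ^3$, $N\in\mathbb N$ and $0<\delta<1$ we set
\[
G(t,k,N)=\exp\big(\max\{\rho|k|,\ \kappa tN^\vartheta\}\big),\qquad
G_\delta=\frac G{1+\delta G}.
\]
The same letters denote the operators obtained by substituting $\cN$ for $N$.

\begin{lemma}\label{lemm2.3}
We have
\begin{equation}\label{2.7}
G(t,k+k',N+N')\le G(t,k,N)\,G(t,k',N'),
\end{equation}
and $0\le\partial_tG_\delta\le c_1N^sG_\delta$ for almost every $t$. The
ratio $q_N=G_\delta(t,k,N+1)/G_\delta(t,k,N)$ satisfies $1\le q_N\le e$ and
\begin{equation}\label{2.8}
|k|\sqrt{N+1}\,\log q_N\le c_1(N+1)^s .
\end{equation}
\end{lemma}

\begin{proof}
The maximum of two subadditive functions is subadditive, which gives
\eqref{2.7}. The function $\log G_\delta$ is a nondecreasing $1$-Lipschitz
function of $\log G$. This gives the bound on $\partial_tG_\delta$, and also
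\[
0\le\log q_N\le\kappa\big((N+1)^\vartheta-N^\vartheta\big)
\le\kappa(N+1)^{\vartheta-1}.
\]
Moreover $q_N=1$ unless $\rho|k|<\kappa(N+1)^\vartheta$. In that case the
left side of \eqref{2.8} is at most
$\kappa^2\rho^{-1}(N+1)^{2\vartheta-1/2}$. We conclude by \eqref{2.5} and
\eqref{2.6}.
\end{proof}

The commutator of the mollifier with the transport is thus controlled by the
dissipation, uniformly in $k$.

\begin{proposition}\label{prop2.4}
For all $h\in D(\Lambda)$, with $C$ an absolute constant,
\[
\big|\re\big(G_\delta\,(ik\cdot v)\,G_\delta^{-1}h,h\big)\big|
\le Cc_1\|\Lambda h\|^2 .
\]
\end{proposition}

\begin{proof}
Let $h_N$ be the component of $h$ in $\cE_N$, and put
$z_N=(k\cdot a^*h_N,h_{N+1})$. Then
$|z_N|\le|k|\sqrt{N+1}\,\|h_N\|\,\|h_{N+1}\|$. Since $v=a+a^*$, the quantity
to be estimated is
\[
\Big|\re\sum_Ni\big(q_Nz_N+q_N^{-1}\bar z_N\big)\Big|
\le\sum_N(q_N-q_N^{-1})|z_N|\le C\sum_N|z_N|\log q_N .
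\]
It remains to apply \eqref{2.8}.
\end{proof}

\section{Ultra-analytic regularizing effect in the velocity variable}
\label{section3}

For functions on the time interval $[0,1]$ we use the norm
\[
\tn{f}_G=\sum_{k\in\ZZ^3}\Big\{\sup_{0\le t\le1}\|Gf_k(t)\|
+\Big(\int_0^1\|\Lambda Gf_k(t)\|^2dt\Big)^{1/2}\Big\}.
\]
We write $\tn{f}_1$ when $\rho=\kappa=0$. In the next statement the data may
be complex valued.

\begin{proposition}\label{prop3.1}
There exist $c_1,\varepsilon_1,C_1>0$, depending only on $b$, with the
following property. If \eqref{2.6} holds and
$\|e^{\rho|D_x|}f_0\|_{\cW}<\varepsilon_1$, then \eqref{1.3} has a solution
on $[0,1]$ with $\tn f_G\le C_1\varepsilon_1$. It is the only solution with
$\tn f_1\le C_1\varepsilon_1$. For $0\le t\le1$, the map
$f_0\mapsto f(t)\in\cW$ is holomorphic on the ball
$\|f_0\|_{\cW}<\varepsilon_1$.
\end{proposition}

\begin{proof}
Fix $k$ and consider the linear equation
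\[
\partial_tf_k+ik\cdot vf_k+\cL f_k=R_k,\qquad
\Lambda^{-1}GR_k\in L^2(0,1;L^2).
\]
Since $s>1/2$, the form of $ik\cdot v+\cL$ is bounded on $D(\Lambda)$, and by
Proposition \ref{prop2.1} it is coercive after adding $1$. So the Cauchy
problem has a unique solution in $C([0,1];L^2)\cap L^2(0,1;D(\Lambda))$. The
operator $G_\delta$ is bounded, Lipschitz in $t$, and commutes with $\Lambda$
and $\cL$. We may therefore take $G_\delta^2f_k$ as a test function. For
$h=G_\delta f_k$, Lemma \ref{lemm2.3} and Propositions \ref{prop2.1} and
\ref{prop2.4} give
\[
\frac12\frac d{dt}\|h\|^2+c\|\Lambda h\|^2\le
\|h\|^2+Cc_1\|\Lambda h\|^2+\|\Lambda^{-1}GR_k\|\,\|\Lambda h\| .
\]
We fix $c_1$ so that $Cc_1\le c/2$, apply Gronwall's lemma, let $\delta\to0$
and sum over $k$. This yields
\begin{equation}\label{3.1}
\tn f_G\le C\|e^{\rho|D_x|}f_0\|_{\cW}
+C\sum_k\|\Lambda^{-1}GR_k\|_{L^2(0,1;L^2)} .
\end{equation}
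The $k$-th Fourier coefficient of $\Gamma(f,g)$ is
$\sum_{k'}\Gamma(f_{k'},g_{k-k'})$. By \eqref{2.7} and Proposition
\ref{prop2.2},
\begin{equation}\label{3.2}
\sum_k\|\Lambda^{-1}G\,\Gamma(f,g)_k\|_{L^2(0,1;L^2)}\le C\tn f_G\,\tn g_G .
\end{equation}
The constants in \eqref{3.1} and \eqref{3.2} do not depend on $\rho$ and
$\kappa$. Hence, for suitable $C_1$ and $\varepsilon_1$, the Picard map of
\eqref{1.3} is a contraction of the ball $\tn f_G\le C_1\varepsilon_1$. The
case $\rho=\kappa=0$ gives the uniqueness. The iterates starting from $0$ are
polynomials in $f_0$ and converge uniformly, which gives the holomorphy.
\end{proof}

From now on $\varepsilon_0$ is so small that the right side of \eqref{1.4} is
at most $\min(1/2,C_1)\varepsilon_1$. On every time interval of length one,
the global solution then coincides with that of Proposition \ref{prop3.1}.

\bigbreak\noindent\textbf{End of proof of Theorem \ref{theo2}}

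Given $t>0$, choose $0<t_0<t$ with $t-t_0\le1$. By \eqref{1.5},
$e^{\rho|D_x|}f(t_0)\in\cW$ for small $\rho>0$. Since
$\|f(t_0)\|_{\cW}\le\varepsilon_1/2$, dominated convergence allows us to fix
$\rho>0$ with $\|e^{\rho|D_x|}f(t_0)\|_{\cW}<\varepsilon_1$. Take $\kappa>0$
satisfying \eqref{2.6}, and apply Proposition \ref{prop3.1} from the time
$t_0$. We obtain
\[
\sum_k\big\|\exp\big(\max\{\rho|k|,\kappa(t-t_0)\cN^\vartheta\}\big)
f_k(t)\big\|<\infty ,
\]
which is the first assertion. If $|\gamma|=n$, the identity
$\partial_{v_j}=(a_j-a_j^*)/2$ gives
$\|\partial_v^\gamma h\|\le\|(\cN+n)^{n/2}h\|$. Moreover
\[
\sup_{N\ge0}\,(N+n)^{n/2}e^{-cN^\vartheta}\le C^{n+1}(n!)^{\frac1{2\vartheta}},
\qquad |k^\beta|e^{-c|k|}\le C^{|\beta|}\beta! .
\]
Since $\frac1{2\vartheta}=\frac2{2s+1}$, we have proved \eqref{1.6}. \qed

\section{Failure of the ultra-analytic effect in the space variable}
\label{section4}

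In the rest of the paper $k$ is a large positive integer, $f_k$ stands for the
Fourier coefficient of index $(k,0,0)$, and constants do not depend on $k$.
Put
\[
B_k=ikv_1+\cL,\qquad B_k^1=ikv_1+\cL_1 .
\]
Since $s>1/2$, the operator $v_1$ is $\Lambda^2$-bounded with relative bound
zero. So $B_k$ and $B_k^1$, with domain $D(\Lambda^2)$, have compact resolvent
and generate contraction semigroups $S_k(t)=e^{-tB_k}$ and
$S_k^1(t)=e^{-tB_k^1}$. The main point is the following.

\begin{theorem}\label{theo4.1}
Assume \eqref{1.2}. There exists $C_*>0$ such that, for all large $k$, the
operator $B_k$ has an eigenvalue $z_k$ with $\re z_k\le C_*k$.
\end{theorem}

We denote the trace norm by $\|\cdot\|_{\rm tr}$. For the facts on trace
ideals used below we refer to \cite{Simon}.

\begin{lemma}\label{lemm4.2}
For $0<t\le1$ both semigroups are of trace class, and
\[
\|S_k(t)\|_{\rm tr}\le Ct^{-3/s},\qquad
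\|S_k(t)-S_k^1(t)\|_{\rm tr}\le Ct .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality for the Schatten norms,
\[
\big\|\big(e^{-itkv_1/n}e^{-t\cL/n}\big)^n\big\|_{\rm tr}\le\tr e^{-t\cL}
\le C\sum_N(1+N^2)e^{-ctN^s}\le Ct^{-3/s}.
\]
These products converge strongly to $S_k(t)$ by Trotter's formula, and the
trace norm is lower semicontinuous under strong convergence. The second
estimate follows from
$S_k^1(t)-S_k(t)=\int_0^tS_k(t-\tau)\cL_2S_k^1(\tau)\,d\tau$, because $\cL_2$
is of trace class.
\end{proof}

The semigroup $S_k^1$ has a nonnegative kernel on the Fourier side. This gives
a lower bound for its trace.

\begin{lemma}\label{lemm4.3}
There exist $\tau_0,c_0\in(0,1/2)$ such that, for all large $k$ and all even
$n\ge2$,
\[
\tr S_k^1(n\tau_0/k)\ge c_0^n .
\]
\end{lemma}

\begin{proof}
The unitary operator $e^{-i\pi\cN/2}$, which is a rescaled Fourier transform,
commutes with $\cL_1$ and conjugates $iv_1$ into $-2\partial_1$. So we may
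replace $B_k^1$ by $-2k\partial_1+\cL_1$. We call the new variable $y$.

By \eqref{2.2}, $\cL_1=\int b\,(1-T_\theta)\,d\sigma$ with
$T_\theta=A_\theta\,(\cos\frac\theta2)^{\cN}$. Here $A_\theta h(y)$ is the
mean value of $h$ on the circle of points $z$ with $|z|=|y|$ which make the
angle $\theta/2$ with $y$. For $0<p<1$, the kernel of $p^{\cN}$ is given by
Mehler's formula
\begin{equation}\label{4.1}
\frac1{(2\pi(1-p^2))^{3/2}}
\exp\Big(-\frac{2p|z-y'|^2+(1-p)^2(|z|^2+|y'|^2)}{4(1-p^2)}\Big).
\end{equation}
Thus $T_\theta$ is a self-adjoint contraction which preserves positivity. Put
$H=k^{1/(2s)}$ and $\Theta=[1/H,20/H]$, and split
\[
\cL_1=\cL'+m_0-J,\qquad J=\int_{\theta\in\Theta}b\,T_\theta\,d\sigma,\qquad
m_0=\int_{\theta\in\Theta}b\,d\sigma\le Ck .
\]
The operator $\cL'=\int_{\theta\notin\Theta}b\,(1-T_\theta)\,d\sigma$ is
scalar on each $\cE_{N,l}$, and $0\le\cL'\le\cL_1$. Cutting off small angles
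and passing to the limit, we see that $e^{-t\cL'}$ preserves positivity. By
Trotter's formula so does the contraction semigroup $S'(t)=e^{-tB'}$, where
$B'=-2k\partial_1+\cL'$. All terms of the Dyson series in $J$ then preserve
positivity. Keeping only the first order term, we get the inequality between
kernels
\begin{equation}\label{4.2}
S_k^1(t)\ge e^{-m_0t}\int_0^tS'(t-\tau)\,J\,S'(\tau)\,d\tau .
\end{equation}

Choose unit vectors $\omega_\pm$ orthogonal to $e_1$ with
$|\omega_+-\omega_-|=4/H$, and put
\[
E_\pm=\Big\{y;\ \big||y|-H\big|\le\frac1H,\
\Big|\frac y{|y|}-\omega_\pm\Big|\le\frac1H\Big\}.
\]
These sets have volume comparable to $1/H$. Let $y\in E_\pm$ and
$y'\in E_\mp$. The points $z$ of the sphere $|z|=|y|$ with $|z-y'|\le3/H$
fill an area at least $cH^{-2}$, and they correspond to angles
$\theta\in\Theta$. For such angles, the image of the measure $b\,d\sigma$ on
this sphere is at least $cH^{2s}$ times the area measure. At such points $z$,
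the kernel \eqref{4.1} with $p=\cos(\theta/2)$ is at least $cH^3$, because
$1-p$ is comparable to $H^{-2}$. Hence the kernel of $J$ satisfies
$J(y,y')\ge cH^{2s+1}=ckH$.

Fix a nonzero even function $\chi\in C_c^\infty((-1,1))$, $\chi\ge0$. Let
$\phi_\pm$ be the positive multiple of
\[
\chi\big(H(|y|-H)\big)\,\chi\big(H\big|\,y/|y|-\omega_\pm\big|\big)
\]
with $\|\phi_\pm\|=1$. Then $\phi_\pm$ is supported in $E_\pm$ and
$\phi_\pm\le CH^{1/2}$. Therefore
\begin{equation}\label{4.3}
J(y,y')\ge ck\big\{\phi_+(y)\phi_-(y')+\phi_-(y)\phi_+(y')\big\}.
\end{equation}
On $E_\pm$ we have $|y_1|\le2$, so the $y_1$-derivatives of $|y|$ and $y/|y|$
are $O(1/H)$. Hence $\|\partial_1\phi_\pm\|\le C$. Also
$\|\cN\phi_\pm\|+\|\Delta_{\Sph}\phi_\pm\|\le CH^2$, so that
$\|\cL'\phi_\pm\|\le C\|\Lambda^2\phi_\pm\|\le CH^{2s}$ by interpolation.
Thus $\|B'\phi_\pm\|\le Ck$, and for a small $\tau_0$
\begin{equation}\label{4.4}
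\big(S'(\tau)\phi_\pm,\phi_\pm\big)\ge1-Ck\tau\ge\tfrac12,\qquad
0\le\tau\le2\tau_0/k .
\end{equation}

Let $t_1=\tau_0/k$. The operator $S_k^1(t_1)$ is Hilbert--Schmidt. By
\eqref{4.2} and \eqref{4.3}, its kernel satisfies
\[
\mathsf S(y,y')\ge ck\sum_\pm\int_0^{t_1}
\big(S'(t_1-\tau)\phi_\pm\big)(y)\,\big(S'(\tau)^*\phi_\mp\big)(y')\,d\tau
\ge0 .
\]
We insert this in the formula
\[
\tr S_k^1(nt_1)=\int\mathsf S(y^1,y^2)\,\mathsf S(y^2,y^3)\cdots
\mathsf S(y^n,y^1)\,dy^1\cdots dy^n
\]
and keep one term in which the signs alternate. This is possible since $n$ is
even. Each integration in $y^j$ gives a factor
$(S'(\tau)\phi_\pm,\phi_\pm)$ with $0\le\tau\le2t_1$. By \eqref{4.4}, the
trace is at least $(ckt_1/2)^n=(c\tau_0/2)^n$.
\end{proof}

\noindent\textbf{End of proof of Theorem \ref{theo4.1}}

Let $t_1=\tau_0/k$, and let $n$ be the largest even integer with
$c_0^n\ge k^{-1/2}$. Then $n$ is comparable to $\log k$. By Lemmas
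\ref{lemm4.2} and \ref{lemm4.3}, for large $k$,
\[
|\tr S_k(nt_1)|\ge k^{-1/2}-Cnt_1\ge\tfrac12k^{-1/2}.
\]
Let $\zeta_j$ be the nonzero eigenvalues of $S_k(t_1)$, counted with algebraic
multiplicity. Lidskii's theorem gives $\tr S_k(nt_1)=\sum_j\zeta_j^n$, so
there is at least one of them. Let $\zeta_1$ have the largest modulus. By
Weyl's inequality $\sum_j|\zeta_j|\le\|S_k(t_1)\|_{\rm tr}$, whence
\[
\tfrac12k^{-1/2}\le|\zeta_1|^{n-1}\,Ck^{3/s}.
\]
Since $n-1\ge c\log k$, we find $|\zeta_1|\ge c'>0$. By the spectral mapping
theorem for the point spectrum, $\zeta_1=e^{-t_1z_k}$ for some eigenvalue
$z_k$ of $B_k$. Then $\re z_k\le k\tau_0^{-1}\log(1/c')$. \qed

\bigbreak
To pass to the nonlinear equation we use the holomorphic dependence on the
amplitude.

\begin{lemma}\label{lemm4.4}
Suppose that $\varepsilon g$ is admissible for
$0\le\varepsilon\le\varepsilon_*$, and let $f^\varepsilon$ be the
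corresponding solution. Let $t>0$, and let $M=1$ or $M=\sqrt\mu$. If
\begin{equation}\label{4.5}
\limsup_{k\to\infty}\frac1k\log\|MS_k(t)g_k\|>-\infty ,
\end{equation}
then $Mf^\varepsilon(t)$ is not entire in $x$, for almost every
$\varepsilon\in(0,\varepsilon_*)$.
\end{lemma}

\begin{proof}
For $\varepsilon\in[0,\varepsilon_*]$ the solution stays in the ball of radius
$\varepsilon_1/2$ of $\cW$. Composing finitely many of the holomorphic maps of
Proposition \ref{prop3.1}, we extend
$\varepsilon\mapsto f^\varepsilon(t)\in\cW$ to a bounded holomorphic function
on an open rectangle $D\subset\mathbb C$ containing $[0,\varepsilon_*]$. The
derivative of $f_k^\varepsilon(t)$ at $\varepsilon=0$ is $S_k(t)g_k$. The
functions
\[
\ell_k(\varepsilon)=\frac1k\log\|Mf_k^\varepsilon(t)\|
\]
are subharmonic on $D$ (or identically $-\infty$), and uniformly bounded
above.

If $Mf^\varepsilon(t)$ is entire in $x$, then $\ell_k(\varepsilon)\to-\infty$.
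Suppose that this convergence holds on a subset of $(0,\varepsilon_*)$ of
positive measure. By Egorov's theorem it is uniform on a compact set
$E\subset(0,\varepsilon_*)$ of positive measure. The set $E$ is not polar, so
its harmonic measure in the domain $D\setminus E$ has a positive lower bound
on a small circle $|\varepsilon|=\eta$. By the two-constants theorem
\cite{Ran}, $\ell_k\to-\infty$ uniformly on this circle. Cauchy's inequality
for the derivative at $0$ now contradicts \eqref{4.5}.
\end{proof}

\noindent\textbf{End of proof of Theorem \ref{theo1}}

For $k\ge k_0$, let $\varphi_k$ be an eigenfunction of $B_k$ for the
eigenvalue $z_k$, with $\|\varphi_k\|=1$. Put
\[
g(x,v)=2\sum_{k\ge k_0}e^{-k}\Big\{\re\big(e^{ikx_1}\varphi_k(v)\big)
+|\varphi_k(v)|\Big\}-g^0(v).
\]
Here $g^0$ is real, bounded and compactly supported, and is chosen so that the
five integrals $\iint(1,v,|v|^2)\sqrt\mu\,g$ vanish. Then $g\in\cW$ is
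analytic in $x$ and $g\ge-g^0\ge-C\sqrt\mu$. So $\varepsilon g$ is admissible
for small $\varepsilon\ge0$. For $k\ge k_0$ we have $g_k=e^{-k}\varphi_k$, and
hence $\|S_k(t)g_k\|\ge e^{-(1+C_*t)k}$. Lemma \ref{lemm4.4} with $M=1$
completes the proof. \qed

\section{The distribution function}\label{section5}

In this section we assume \eqref{1.7}. Define
\[
\Psi(p)=2^{-2s}K\int_0^\infty\!\!\int_0^{2\pi}
\big(e^{-\varrho^2/2+p\varrho\cos\phi}-1\big)\,d\phi\,
\frac{d\varrho}{\varrho^{1+2s}},\qquad p\in\RR .
\]
This function is smooth and even, with $\Psi''>0$, $\Psi(0)<0$ and
$\Psi(+\infty)=+\infty$. It therefore has a unique positive zero $w$, and
$\Psi'(w)>0$. We now define $H$ by
\begin{equation}\label{5.1}
H^{2s}\,\Psi'(w)=k .
\end{equation}
Since $1/2<s<1$, we have $H=o(k)$ and $k=o(H^2)$.

\begin{proposition}\label{prop5.1}
For large $k$ there is a smooth function $\varphi_k$ with
$|\varphi_k|\le e^{CH}\sqrt\mu$, each derivative of which is $O(e^{CH})$, and
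with the following property. For every $T>0$ and all $k$ large enough
depending on $T$,
\[
\|\sqrt\mu\,S_k(t)\varphi_k\|_{L^1(\RR^3)}\ge e^{-wkt-H},\qquad 0\le t\le T .
\]
\end{proposition}

\begin{remark}
Up to a constant factor, $\Psi(w)$ is the value at the imaginary velocity
$v=iwe_1$ of the diffusion coefficient
$\int\mu(v_*)|(v-v_*)\wedge e_2|^{2s}dv_*$, continued analytically. So the
rate $wk$ is set by a complex zero of this coefficient. In the Kolmogorov
equation the coefficient is constant and has no zero.
\end{remark}

For $\varphi\in L^2$, put
\[
U(t,\xi)=e^{wkt+w\xi_1}\,\mathcal F\big(\sqrt\mu\,S_k(t)\varphi\big)(\xi),
\qquad m(\xi)=e^{-|\xi|^2/2+w\xi_1},
\]
where $\mathcal F$ is the Fourier transform. The function $U$ is $C^1$ in $t$
and entire in $\xi$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{5.2}
|U(t,\xi+iy)|\le e^{wkt+w|\xi|+|y|^2}\|\varphi\|,\qquad \xi,y\in\RR^3 .
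\end{equation}
Since $\xi=\xi^++\xi^-$, Bobylev's formula gives
\begin{equation}\label{5.3}
\partial_tU=PU+\cB U,\qquad P=k\partial_1+\cA,
\end{equation}
where
\begin{align*}
\cA U(\xi)&=\int_{\Sph}b\,\{m(\xi^-)U(\xi^+)-U(\xi)\}\,d\sigma,\\
\cB U(\xi)&=\int_{\Sph}b\,\{U(\xi^-)m(\xi^+)-U(0)m(\xi)\}\,d\sigma .
\end{align*}
The operator $P$ obeys a maximum principle, while $\cB$ acts essentially at
bounded frequencies. We shall trap $U$ near the circle $\xi_1=0$, $|\xi|=H$,
which is far from these frequencies.

Write $\xi=r\omega$ with $|\omega|=1$, and $\zeta=\xi^-$, $\varrho=|\zeta|$.
Then $0<\varrho\le r/\sqrt2$ and
\[
\zeta=\frac{\varrho^2}r\,\omega+\varrho\sqrt{1-\varrho^2/r^2}\;e_\phi,\qquad
b\,d\sigma=2^{-2s}Kr^{2s}\big(1+O(\varrho^2/r^2)\big)
\frac{d\varrho\,d\phi}{\varrho^{1+2s}},
\]
where $e_\phi$ runs over the unit circle orthogonal to $\omega$. Replacing
$\zeta_1$ by $\varrho\,e_\phi\cdot e_1$ makes an error
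$O(\varrho^2|\omega_1|/r+\varrho^3/r^2)$. Hence, for $r\ge1$ and $p$ in a
bounded set,
\begin{equation}\label{5.4}
\int_{\Sph}b\,\big(e^{-\varrho^2/2+p\zeta_1}-1\big)\,d\sigma
=r^{2s}\Psi\Big(p\sqrt{1-\omega_1^2}\Big)+O\big(1+r^{2s-1}|\omega_1|\big).
\end{equation}
Taylor's formula for $\varrho\le1$ and the Gaussian decay of $m$ also give,
for smooth bounded $Z$, all $\xi$ and all $L\ge1$,
\begin{equation}\label{5.5}
|\cA Z(\xi)|\le C(1+r)^{2s}\Big(\|Z\|_{C^2(B(\xi,L))}
+e^{-L^2/4}\|Z\|_{L^\infty}\Big).
\end{equation}

We first construct a global barrier, which will absorb $\cB U$.

\begin{lemma}\label{lemm5.3}
There is a smooth function $\psi$, independent of $k$, with $1\le\psi\le C$
and
\[
P\psi\le C\psi-ke^{-|\xi|^2/8}.
\]
\end{lemma}

\begin{proof}
We have $\Psi(w\sqrt{1-\omega_1^2})\le-c\,\omega_1^2$. So \eqref{5.4} with
$p=w$, and \eqref{5.5} for $r\le1$, give $\cA1\le C-c\,r^{2s}\omega_1^2$. Let
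\[
\psi_0(\xi)=\int_0^\infty e^{-|\xi+\tau e_1|^2/8}\,d\tau,
\qquad\text{so that}\qquad \partial_1\psi_0=-e^{-|\xi|^2/8}.
\]
This function is bounded in $C^2$. If $r\ge4$ and $\omega_1^2\le3/4$, its
$C^2$ norm on $B(\xi,r/4)$ is at most $Ce^{-cr^2}$. By \eqref{5.5},
$\cA\psi_0\le C+Cr^{2s}\omega_1^2$ everywhere. We take $\psi=M+\psi_0$ with a
large constant $M$.
\end{proof}

Next we construct two barriers near the circle. Put
\[
X=(r-H)/H,\qquad Y=\xi_1/H .
\]
As in the theory of hypocoercivity \cite{Vil}, a small cross term makes the
inequalities strict.

\begin{lemma}\label{lemm5.4}
There exist positive definite quadratic forms $q_+\le q_-$ on $\RR^2$, a
number $0<\delta\le1/10$ and constants $C,c_2>0$ with the following property.
Let $0\le\chi\le1$ be a fixed smooth function, equal to $1$ for
$|(X,Y)|\le3\delta$ and to $0$ for $|(X,Y)|\ge4\delta$. Then for large $k$ the
functions $W_\pm=\chi(X,Y)e^{-Hq_\pm(X,Y)}$ satisfy
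\[
\pm PW_\pm\le C\frac kHW_\pm+e^{-c_2H}\qquad\text{on }\RR^3 .
\]
\end{lemma}

\begin{proof}
Let $q$ be a positive definite form, with partial derivatives $q_X,q_Y$, and
let $W=\chi e^{-Hq}$. Suppose first that $|(X,Y)|\le\delta$. Since
$|\xi^+|^2=r^2-\varrho^2$, we have for $\varrho\le\delta H$
\[
W(\xi^+)=W(\xi)\exp\big(q_Y\zeta_1+O(\varrho^2/H)\big).
\]
The region $\varrho\ge\delta H$ contributes $O(W(\xi))$ to $\cA W(\xi)$,
because there $m(\zeta)\le e^{-cH^2}$, whereas $W(\xi)\ge e^{-CH}$. By
\eqref{5.4},
\[
\frac{PW}W=-k(q_Y+q_X\omega_1)
+r^{2s}\Psi\Big((w+q_Y)\sqrt{1-\omega_1^2}\Big)+O(H^{2s-1}).
\]
We insert $r=H(1+X)$ and $\omega_1=Y/(1+X)$, and expand using $\Psi(w)=0$. By
\eqref{5.1} the terms of degree one cancel. With $d=\Psi''(w)/(2\Psi'(w))>0$
we obtain
\begin{gather*}
\frac{PW}W=k\Big\{\mathcal H(X,Y)+O\big(|(X,Y)|^3\big)\Big\}+O(k/H),\\
\mathcal H=2sXq_Y-Yq_X+d\,q_Y^2-\frac w2Y^2 .
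\end{gather*}
For $q=\frac A2(2sX^2+Y^2)+\eta XY$ we find
\[
\mathcal H=\eta\,(2sX^2-Y^2)+d\,(AY+\eta X)^2-\frac w2Y^2 .
\]
To define $q_+$, take $A>0$ with $dA^2=w/8$, and then $\eta<0$ close to $0$.
This gives
\[
\mathcal H\le(2s\eta+2d\eta^2)X^2+(|\eta|-w/4)Y^2,
\]
so $\mathcal H$ is negative definite. To define $q_-$, take $A>0$ with
$dA^2=2w$, and then $\eta>0$ close to $0$. This gives
\[
\mathcal H\ge(2s\eta-d\eta^2)X^2+(w/2-\eta)Y^2,
\]
so $\mathcal H$ is positive definite. For small $|\eta|$, both forms $q_\pm$
are positive definite and $q_+\le q_-$. We fix $\delta$ so small that
$\mathcal H$ dominates the cubic remainder in both cases. This proves the
lemma where $|(X,Y)|\le\delta$.

Suppose now that $|(X,Y)|\ge\delta$. If $r\le2H$, the $C^2$ norm of $W_\pm$ on
$B(\xi,\delta H/4)$ is at most $Ce^{-cH}$. If $r\ge2H$, then $W_\pm$ vanishes
on $B(\xi,r/4)$. In both cases \eqref{5.5} gives $|PW_\pm|\le e^{-c_2H}$ for
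large $k$.
\end{proof}

\noindent\textbf{End of proof of Proposition \ref{prop5.1}}

We take
\[
\varphi_k(v)=\sqrt{\mu(v)}\int_{\RR^3}e^{iv\cdot\xi-w\xi_1}W_-(\xi)\,d\xi .
\]
Since $W_-$ is supported in $|\xi|\le2H$, this function satisfies the stated
upper bounds. The map $\varphi\mapsto\overline{\varphi(-v)}$ commutes with
$B_k$ and fixes $\varphi_k$, so the corresponding $U$ is real for real $\xi$.
Its initial value is the convolution $W_-*m$. The function $\log W_-$ is
Lipschitz on $|(X,Y)|\le2\delta$, uniformly in $k$, and $W_-\le e^{-cH}$ for
$|(X,Y)|\ge\delta/2$. Hence, after decreasing $c_2$, there are $c_3\le1$ and
$C_3\ge2$ such that
\begin{equation}\label{5.6}
c_3W_--e^{-c_2H}\le U(0,\cdot)\le C_3W_++e^{-c_2H}.
\end{equation}
Put $\nu=C_4k/H$ and $\epsilon(t)=C_3e^{\nu t-c_2H}$, and define
\[
\overline U=C_3e^{\nu t}W_++\epsilon(t)\psi,\qquad
\underline U=c_3e^{-\nu t}W_--\epsilon(t)\psi .
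\]
If the constant $C_4$ is large, Lemmas \ref{lemm5.3} and \ref{lemm5.4} give
\begin{equation}\label{5.7}
(\partial_t-P)\overline U\ge k\epsilon(t)e^{-r^2/8},\qquad
(\partial_t-P)\underline U\le-k\epsilon(t)e^{-r^2/8}.
\end{equation}
We claim that, for large $k$,
\begin{equation}\label{5.8}
\underline U<U<\overline U\qquad\text{on }\
\mathcal D=\{0\le t\le T,\ |\xi|\le2H+k(T-t)\}.
\end{equation}
This holds at $t=0$ by \eqref{5.6}. Suppose that it fails for the first time
at a point $(t,\xi)$ of the compact set $\mathcal D$. Since
$\underline U\ge-\overline U$, we have $|U|\le\overline U$ on the section of
$\mathcal D$ at this time. Write $\epsilon=\epsilon(t)$; from here on,
constants may depend on $T$. The function $W_+$ vanishes on the ball of radius
$H/2$. Therefore
\begin{equation}\label{5.9}
|U(t,\zeta)|\le C\epsilon\quad\text{if }|\zeta|\le H/2,\qquad
|U(t,\zeta)|\le C\epsilon\,e^{2c_2r}\quad\text{if }|\zeta|\le r .
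\end{equation}

To estimate $\cB U$ we need two derivatives of $U$ near the origin. For
$|\zeta|\le1$ and a real unit vector $e$, consider $h(z)=U(t,\zeta+ze)$ on the
disc $|z|\le\sqrt k$. By \eqref{5.2}, $|h|\le e^{Ck}$ on this disc. By
\eqref{5.9} and $\sqrt k=o(H)$, we have $|h|\le C\epsilon$ on its real
diameter. Also $\epsilon\ge e^{-k}$. In each half disc, the harmonic measure
of the semicircle is at most $C/k$ at the points $|z|\le k^{-1/2}$. The
two-constants theorem gives $|h|\le C\epsilon$ at these points, and Cauchy's
inequalities give
\[
\|U(t,\cdot)\|_{C^2(B(0,1))}\le Ck\epsilon .
\]
Now split the integral $\cB U(t,\xi)$ at $\theta_0=k^{-1/2}(1+r)^{-1}$. For
$\theta\le\theta_0$ we apply Taylor's formula to
$\zeta\mapsto U(t,\zeta)m(\xi-\zeta)$. The azimuthal mean of $\zeta$ is
$\sin^2(\theta/2)\,\xi$, so that of the bracket in $\cB U$ is at most
$Ck\epsilon\,\theta^2e^{-r^2/4}$ in modulus. For $\theta\ge\theta_0$ we use
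\eqref{5.9} and $m(\xi^+)\le e^{-r^2/4+wr}$. Altogether,
\begin{equation}\label{5.10}
|\cB U(t,\xi)|\le C\epsilon\,\big(k\theta_0^{2-2s}+\theta_0^{-2s}\big)
e^{-r^2/5}\le Ck^s\epsilon\,e^{-r^2/8}.
\end{equation}

Let $Z$ be whichever of $U-\overline U$ and $\underline U-U$ vanishes at
$(t,\xi)$. Up to the time $t$ we have $Z\le0$ on $\mathcal D$. The backward
characteristic $(t-\tau,\xi+k\tau e_1)$ stays in $\mathcal D$, so
$(\partial_t-k\partial_1)Z(t,\xi)\ge0$. Since $|\xi^+|\le|\xi|$ and $m>0$, we
also have $\cA Z(t,\xi)\le0$. Thus $(\partial_t-P)Z\ge0$ at $(t,\xi)$. On the
other hand, \eqref{5.3}, \eqref{5.7} and \eqref{5.10} give, at the same point,
\[
(\partial_t-P)Z\le(Ck^s-k)\,\epsilon\,e^{-r^2/8}<0
\]
for large $k$. This contradiction proves \eqref{5.8}.

At $\xi=He_2$ we have $W_-=1$ and $\xi_1=0$. Since $\nu=o(H)$, \eqref{5.8}
yields
\[
e^{wkt}\|\sqrt\mu\,S_k(t)\varphi_k\|_{L^1}\ge U(t,He_2)
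\ge c_3e^{-\nu T}-Ce^{\nu T-c_2H}\ge e^{-H}
\]
for $0\le t\le T$ and large $k$. \qed

\bigbreak\noindent\textbf{End of proof of Theorem \ref{theo3}}

With the functions $\varphi_k$ of Proposition \ref{prop5.1}, put
\[
g(x,v)=2\sum_{k\ge k_0}e^{-k}\re\big(e^{ikx_1}\varphi_k(v)\big).
\]
Since $H=o(k)$, the function $g$ is smooth, analytic in $x$, and satisfies
$|g|\le C\sqrt\mu$. Its mean in $x$ is zero. So $\varepsilon g$ is admissible
for small $\varepsilon\ge0$. By H\"older's inequality,
$\|\sqrt\mu\,h\|_{L^1}^2\le C\|\sqrt\mu\,h\|\,\|h\|$. We apply this to
$h=S_k(t)\varphi_k$, for which $\|h\|\le e^{CH}$. Proposition \ref{prop5.1}
then gives, for every $t>0$,
\[
\liminf_{k\to\infty}\frac1k\log\|\sqrt\mu\,S_k(t)g_k\|\ge-1-2wt .
\]
By Lemma \ref{lemm4.4} with $M=\sqrt\mu$, the function
$F^\varepsilon(t)-\mu=\sqrt\mu f^\varepsilon(t)$ is not entire in $x$ for
almost every $\varepsilon$. The same follows for $F^\varepsilon(t)$ and for
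$f^\varepsilon(t)$. \qed

\end{document}
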